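# The generalized Fermat equation x² + y²ⁿ = z³ᵐ for all n ≥ 2 and 2 ≤ m ≤ 39 900 000

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $x^2+y^{2n}=z^{3m}$ has no solution in non-zero coprime integers when $n\ge2$ and $m$ has a prime factor at most $3.99\cdot10^7$. This was previously known when $m$ has a prime factor at most $7$. For all primes $p$ outside an explicit set of density $1/2177280$, we also bound the prime exponent $\ell$ in $x^2+y^{2\ell}=z^{3p}$ by $(\sqrt p+1)^2/4$.

## 1. Introduction

Consider the equation
$$x^2+y^{2n}=z^{3m},\qquad n\ge2. \tag{1}$$
Throughout, a *solution* means a solution in non-zero coprime integers $x,y,z$.

### Previous results

For $m=1$, Chen [C] and Dahmen [D], together with earlier work on small exponents, showed that there is no solution when $3\le n\le10^7$ and $n\ne4$. Dahmen also excluded $n\equiv-1\pmod 6$. The general case $m=1$ is open, because the identity $46^2+3^4=13^3$ obstructs the modular method.

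Bennett, Chen, Dahmen and Yazdani [BCDY] showed that (1) has no solution for any $n\ge 2$ when $m=2,3,5$. Michaud-Jacobs [M, Theorem 1] did the same for $m=7$, using Hilbert modular forms. These are the only primes $m$ recorded as solved in the survey [RG], and I know of no later case.

Michaud-Jacobs also proved [M, Theorem 2] that for each prime $p$ there is an effective constant $C(p)$ such that $x^2+y^{2\ell}=z^{3p}$ has no solution for primes $\ell>C(p)$. The explicit values given there are
$$C(11)=10^{2930},\qquad C(13)=10^{90946},\qquad C(17)=10^{160315410}.$$

### New results

**Theorem A.** *Let $n\ge2$, and let $m$ be a positive integer with a prime factor $p\le 39\,900\,000$. Then (1) has no solution. In particular, (1) has no solution for $2\le m\le39\,900\,000$.*

This replaces the four primes $2,3,5,7$ by more than two million.

For the second theorem, let
$$E_0:\ Y^2=X(X+1)(X+3),$$
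an elliptic curve of conductor $96$. Put $a_q=q+1-\#E_0(\mathbb F_q)$ for primes $q\ge5$. Call a prime $p$ *exceptional* if it satisfies all of the following conditions:

* **(E1)** $p\equiv1\pmod{7840}$, where $7840=2^5\cdot5\cdot7^2$;
* **(E2)** $p\equiv\pm1$ modulo each of $9$, $11$ and $13$, with independent signs;
* **(E3)** $p\equiv1,2,5,7,9,10,12$ or $16\pmod{17}$;
* **(E4)** $p\equiv1,2,10$ or $18\pmod{19}$.

By Dirichlet's theorem, the exceptional primes have density $1/2177280$ among all primes. None is less than $4\cdot10^7$ (Lemma 6).

**Theorem B.** *Let $p\ge5$ be a prime that is not exceptional, and let $\ell$ be a prime. If $x^2+y^{2\ell}=z^{3p}$ has a solution, then $p\mid y$, and $4\ell$ divides $p+1-a_p$ or $p+1+a_p$. In particular, one may take*
$$C(p)=\tfrac14(\sqrt p+1)^2 .$$

### Method

Write $x+iy^\ell=\gamma^{3p}$ in $\mathbb Z[i]$. If $p\nmid y$, then $\operatorname{Im}\gamma^3$ is an $\ell$-th power. This descent already appears in [M, §3], following Anni and Siksek [AS].

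The new step is to view it as producing a *second* solution of $X^2+Y^{2\ell}=Z^3$. The Frey curves of Chen and Dahmen attached to $\gamma$ and to $\gamma^p$ are then both congruent to $E_0$ modulo $\ell$. Neither congruence gives a contradiction alone. Together they force $\gamma$ and $\gamma^p$ into the same small subset of $\mathbb Z[i]/q$ for each small prime $q$, and this imposes congruences on $p$. The same twelve primes $q$ serve for every $p$, and no Hilbert modular forms are needed.

## 2. Results used

**(R1)** [BEN, Theorem 1]. For $k\ge4$, the equation $x^2+y^4=z^k$ has no solution.

**(R2)** [BCDY, Theorem 1]. Equation (1) has no solution for $m=2$ or $m=3$.

**(R3)** [D, Corollary 2], which includes the computation in [C]. For odd primes $\ell\le10^7$, the equation $x^2+y^{2\ell}=z^3$ has no solution.

Let $\ell$ be an odd prime. Call $\delta=u+vi\in\mathbb Z[i]$ *admissible* if $uv\neq0$, the numbers $\delta$ and $\bar\delta$ are coprime, and
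$$\operatorname{Im}\delta^3=v(3u^2-v^2)=w^\ell\quad\text{for some } w\in\mathbb Z .$$
In that case $(\operatorname{Re}\delta^3,w,\delta\bar\delta)$ is a solution of $x^2+y^{2\ell}=z^3$, so $\ell>10^7$ by (R3). Put
$$E_\delta:\ Y^2=X^3+2uX^2+\frac{v^2}{3}X .$$
This model has discriminant $2^63^{-3}v^4(3u^2-v^2)$. Note that $E_0=E_{2+3i}$.

**(R4)** [C], [D, §2 and §3.1]. If $\delta=u+vi$ is admissible, then $u$ is even and $3\mid v$. The conductor of $E_\delta$ is $96$ times the product of the primes $q\ge5$ dividing $\operatorname{Im}\delta^3$. The Galois module $E_\delta[\ell]$ is isomorphic to the $\ell$-torsion of an elliptic curve of conductor $96$. Every such curve is isogenous to $E_0$ or to its quadratic twist by $-1$.

**(R5)** [KO, Proposition 3]. Let $E,F$ be elliptic curves over $\mathbb Q$ with $E[\ell]\cong F[\ell]$. Let $q$ be a prime of good reduction for $F$, possibly equal to $\ell$. If $E$ has good reduction at $q$, then $a_q(F)\equiv a_q(E)\pmod \ell$. If $E$ has multiplicative reduction at $q$, then $a_q(F)\equiv\pm(q+1)\pmod\ell$.

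For a negative discriminant $\Delta$, let $H(\Delta)$ be the unweighted sum of the class numbers of the quadratic orders containing the order of discriminant $\Delta$.

**(R6)** (Deuring; see [S, §4].) Let $q\ge5$ be prime, and let $a\ne0$ satisfy $\Delta=a^2-4q<0$ and $a\equiv q+1\pmod4$. There are $H(\Delta)$ isomorphism classes of elliptic curves over $\mathbb F_q$ with trace of Frobenius $a$. Exactly $H(\Delta/4)$ of them have full rational $2$-torsion.

## 3. Two Frey curves

**Lemma 1.** *Let $\delta$ be admissible, and let $q\ge5$ be prime.*

1. *If $q\mid\operatorname{Im}\delta^3$, then $4\ell$ divides $q+1-a_q$ or $q+1+a_q$. Hence $4\ell<(\sqrt q+1)^2$.*
2. *If $\delta\equiv-1\pmod3$ and $q\le197$, then $q\nmid\operatorname{Im}\delta^3$ and $a_q(E_\delta)=a_q$.*

*Proof.* (1) By (R4) and (R5), $\ell$ divides one of the numbers $q+1\pm a_q$. These are the orders of $E_0$ and of its quadratic twist over $\mathbb F_q$. Both curves have full $2$-torsion, so both numbers are positive multiples of $4$. Hasse's bound gives the inequality.

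(2) Modulo $3$, both $E_\delta$ and $E_0$ reduce to $Y^2=X^2(X+1)$. So both have split multiplicative reduction at $3$, while the twist of $E_0$ by $-1$ has non-split reduction.

For a curve with multiplicative reduction at $3$, the semisimplification of the local mod $\ell$ representation is unramified. Frobenius has trace $4$ in the split case and $-4$ in the non-split case. The twist is therefore excluded in (R4), and $E_\delta[\ell]\cong E_0[\ell]$.

Since $\ell>10^7$, part (1) shows that $q\nmid\operatorname{Im}\delta^3$. Thus $a_q(E_\delta)\equiv a_q\pmod\ell$. The difference has absolute value at most $4\sqrt q<\ell$, so it is zero. ∎

**Lemma 2.** *Let $p\ge5$ and $\ell\ge3$ be primes, and let $(x,y,z)$ be a solution of $x^2+y^{2\ell}=z^{3p}$. Then $x+iy^\ell=\gamma^{3p}$ for some $\gamma\in\mathbb Z[i]$, and $\gamma^p$ is admissible. If $p\nmid y$, then $\gamma$ is also admissible.*

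*Proof.* The integers $x,y$ are coprime. They are not both odd, because $z^{3p}\not\equiv2\pmod4$. So $x+iy^\ell$ is coprime to its conjugate. Every unit of $\mathbb Z[i]$ is a $3p$-th power, so $x+iy^\ell=\gamma^{3p}$ with $\gamma$ coprime to $\bar\gamma$. Since $xy\ne0$, neither $\gamma$ nor $\gamma^p$ is real or purely imaginary. Hence $\gamma^p$ is admissible.

Write $\gamma^3=c+di$, so that $\gcd(c,d)=1$. By the binomial theorem,
$$y^\ell=\operatorname{Im}(c+di)^p=dF,\qquad\text{where } F\in\mathbb Z,\quad F\equiv pc^{p-1}\pmod d.$$
Thus $\gcd(d,F)$ divides $p$. If $p\nmid y$, then $d$ and $F$ are coprime. As $\ell$ is odd, $d$ is then an $\ell$-th power. ∎

**Corollary 3.** *In the situation of Lemma 2, suppose that $p\nmid y$. After replacing $\gamma$ by $-\gamma$ if necessary, the models $E_\gamma$ and $E_{\gamma^p}$ have good reduction at every prime $5\le q\le197$, and*
$$a_q(E_\gamma)=a_q(E_{\gamma^p})=a_q. \tag{2}$$

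*Proof.* By (R4), $\gamma\equiv\pm1\pmod3$. Negation preserves admissibility, so we may assume $\gamma\equiv-1\pmod3$. Then $\gamma^p\equiv-1\pmod 3$ as well. Apply Lemma 1(2) to both. ∎

## 4. Traces at twelve primes

Fix a prime $q\ge5$. Let $\chi$ be the Legendre symbol modulo $q$, and let $R=\mathbb Z[i]/q$. Write $[A,B]$ for the cubic $Y^2=X^3+AX^2+BX$ over $\mathbb F_q$. For $\delta=u+vi\in R$, put
$$t(\delta)=-\sum_{X\in\mathbb F_q}\chi\!\left(X^3+2uX^2+\tfrac{v^2}{3}X\right).$$
This is the trace of Frobenius of $E_\delta=[2u,v^2/3]$ when that cubic is non-singular. Otherwise it is $0$ or $\pm1$. Clearly
$$t(\bar\delta)=t(\delta),\qquad t(c\delta)=\chi(c)\,t(\delta)\quad(c\in\mathbb F_q^\times). \tag{3}$$
Call $\delta'$ *equivalent* to $\delta$ if $\delta'=c\delta$ or $\delta'=c\bar\delta$ for some $c\in\mathbb F_q^\times$.

The group $R^\times/\mathbb F_q^\times$ is cyclic of order $N=q-\chi(-1)$. Let $g\in R^\times$ represent a generator, and put $\tau(k)=t(g^k)$ for $k\in\mathbb Z$.

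The norm $R^\times\to\mathbb F_q^\times$ is surjective, so $\chi(g\bar g)=-1$. Also $g^N=1$ if $q\equiv1\pmod4$, and $g^N=g\bar g$ if $q\equiv3\pmod4$. Hence (3) gives
$$\tau(-k)=(-1)^k\tau(k),\qquad \tau(k+N)=\chi(-1)\,\tau(k). \tag{4}$$

In each row of the following table, $g$ represents a generator and $\Delta=a_q^2-4q$. The last column is explained in the proof below.

| $q$ | $a_q$ | $N$ | $g$ | $K^+$ | $K^-$ | $\Delta$ | bound |
|---|---|---|---|---|---|---|---|
| 5 | 2 | 4 | $2+3i$ | 1 | none | −16 | 2−1 |
| 7 | −4 | 8 | $2+3i$ | 1 | none | −12 | 2−1 |
| 41 | 2 | 40 | $12+i$ | 9, 14 | 13, 17 | −160 | 6−2 |
| 43 | 4 | 44 | $2+i$ | none | 3, 12, 18, 20 | −156 | 8−4 |
| 53 | 10 | 52 | $16+i$ | none | 5, 6 | −112 | 4−2 |
| 109 | 14 | 108 | $41+i$ | 2, 23, 25, 34, 38 | 11, 13, 16, 20, 47, 49, 52 | −240 | 3·4 |
| 127 | −20 | 128 | $1+2i$ | 40, 57 | 1, 28 | −108 | 6−2 |
| 131 | 4 | 132 | $3+i$ | 2, 8, 12, 38, 45, 50 | 1, 6, 32, 36, 42, 43, 46, 52, 56 | −508 | 3·5 |
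| 137 | 18 | 136 | $63+i$ | 37, 48 | 7, 15, 28, 31, 54, 61 | −224 | 12−4 |
| 139 | −20 | 140 | $4+i$ | 19, 53 | 25, 48 | −156 | 8−4 |
| 151 | 12 | 152 | $5+i$ | 12, 32, 75 | 21, 39, 58 | −460 | 8−2 |
| 197 | −22 | 196 | $42+i$ | 37, 38, 78, 95 | 2, 94 | −304 | 10−4 |

**Proposition 4.** *In each row, $\tau(k)=a_q$ for $k\in K^+$ and $\tau(k)=-a_q$ for $k\in K^-$. Every $\delta\in R$ with $t(\delta)=\pm a_q$ is equivalent to $g^k$ for some $k\in K^+\cup K^-$.*

This finite statement can be checked by evaluating the sums $t(\delta)$ directly. The following proof is arranged so that it can be checked by hand.

*Proof.* The values $a_q$ are obtained by counting points on $E_0$.

**Step 1: the listed values are correct.** The curves
$$U=[4,3],\qquad V=[1,-2],\qquad W=[-5,6]$$
are models of $E_0$, related by translations of $X$.

A curve $[A,B]$ is $2$-isogenous to $[-2A,A^2-4B]$. When $B=b^2$, a translation of the latter curve shows that $C=[A,b^2]$ is isogenous to
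$$C(b):=[A+6b,\ 4b(A+2b)].$$
Write $C(b_1,b_2)$ for $C(b_1)(b_2)$, and similarly for longer chains. Isogenous curves have the same trace.

Each triple below has the form $(k;\ u+vi;\ [A,B])$, where $g^k=u+vi$ in $R$ and $[A,B]$ has trace $a_q$. In each case $c=2u/A$ satisfies $v^2/3=c^2B$. Thus $E_{g^k}$ is the twist of $[A,B]$ by $c$, and $\tau(k)=\chi(c)a_q$. This gives the sign recorded in the table.

* **$q=5,7$:** $(1;\,2+3i;\,U)$.

* **$q=41$:** $(17;\,26+39i;\,U)$, $(9;\,21+2i;\,W)$, $(13;\,1+5i;\,V(11)=[26,28])$, $(14;\,7+20i;\,V(-11)=[17,22])$.

* **$q=43$:** $(18;\,15+i;\,U)$, $(20;\,41+20i;\,V(16)=[11,5])$, $(12;\,14+24i;\,V(-16,-7)=[35,42])$, $(3;\,2+11i;\,V(-16,7,21)=[30,22])$.

* **$q=53$:** $(6;\,40+46i;\,U)$, $(5;\,7+19i;\,V)$.

* **$q=109$:** $(49;\,74+2i;\,U)$, $(38;\,72+63i;\,U(49)=[80,45])$, $(11;\,35+89i;\,U(49,63)=[22,28])$, $(16;\,39+29i;\,[-8,4])$. The last curve is $2$-isogenous to $U$.

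* **$q=127$:** $(28;\,96+17i;\,U)$, $(40;\,121+5i;\,V)$, $(57;\,113+36i;\,W)$, $(1;\,1+2i;\,[3,3])$. The last curve is a model of $Y^2=X^3-1$, which has $148$ points.

* **$q=131$:** $(56;\,125+9i;\,U)$, $(50;\,96+42i;\,U(38)=[101,108])$, $(43;\,3+53i;\,U(38,34)=[43,59])$, $(42;\,111+68i;\,U(38,34,-37)=[83,3])$, $(52;\,123+126i;\,U(38,34,-37,38)=[49,64])$.

* **$q=137$:** $(37;\,105+48i;\,U)$, $(31;\,120+57i;\,W)$, $(61;\,60+27i;\,V(51)=[33,51])$, $(15;\,36+100i;\,V(-51)=[106,54])$, $(7;\,63+3i;\,[-6,96])$, $(28;\,39+36i;\,[57,71])$, $(54;\,5+85i;\,Z(35)=[22,57])$, $(48;\,86+131i;\,Z(-35)=[13,89])$.

  Here $[-6,96]$, $[57,71]$ and $Z=[-51,129]$ are models of $Y^2=X(X+15)(X-21)$. By Vélu's formulas, this is the quotient of $U$ by the subgroup of order $3$ whose non-zero points have $X=36$.

* **$q=139$:** $(48;\,83+84i;\,U)$, $(25;\,55+111i;\,V(-50)=[118,62])$, $(53;\,111+72i;\,V(50,36)=[100,58])$, $(19;\,56+115i;\,V(50,-36,55)=[137,88])$.

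* **$q=151$:** $(39;\,122+32i;\,U)$, $(12;\,69+63i;\,V)$, $(32;\,61+15i;\,W)$, $(21;\,4+134i;\,[-8,46])$, $(58;\,15+114i;\,[37,28])$, $(75;\,28+140i;\,[-29,3])$. The last three curves are models of $Y^2=X(X-7)(X-22)$, which has $140$ points.

* **$q=197$:** $(37;\,117+77i;\,U)$, $(2;\,187+84i;\,V)$, $(94;\,122+189i;\,W(20,47)=[3,89])$, $(38;\,109+2i;\,W(20,-47)=[30,189])$, $(95;\,10+180i;\,W(-20,60)=[38,179])$, $(78;\,39+34i;\,W(-20,-60)=[106,94])$.

The remaining entries for $q=109$ and $q=131$ follow from a symmetry. The curve $E_\delta$ is $2$-isogenous to
$$E'_\delta=[-4u,\ 4u^2-4v^2/3].$$
After a translation, this becomes
$$Y^2=X^3-\tfrac43\,\delta\bar\delta\,X+\tfrac{16}{27}\operatorname{Re}\delta^3 .$$
For these two primes, $3$ is a square in $\mathbb F_q$. The element $\omega=(-1+\sqrt3\,i)/2\in R$ satisfies $\omega^3=\omega\bar\omega=1$, so $t(\omega\delta)=t(\delta)$. For suitable choices of $\sqrt3$ we have:

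* for $q=109$, $g^{36}=23+37i=63\omega$ and $\chi(63)=1$, so $\tau(k+36)=\tau(k)$;
* for $q=131$, $g^{44}=87+31i=88\omega$ and $\chi(88)=-1$, so $\tau(k+44)=-\tau(k)$.

These relations and (4) give the remaining entries.

**Step 2: the lists are complete.** In every row $|a_q|\ge2$, so $t(\delta)=\pm a_q$ implies that $E_\delta$ is non-singular. By (3), each equivalence class with $t=\pm a_q$ contains an element $\delta$ with $t(\delta)=a_q$. Choose one, and attach to the class the pair $(E'_\delta,(0,0))$. This is an elliptic curve of trace $a_q$ together with a point of order $2$.

An isomorphism between two such pairs replaces $(u,v^2)$ by $(c^2u,c^4v^2)$ for some $c\in\mathbb F_q^\times$. Distinct classes therefore give non-isomorphic pairs.

The quadratic factor of the cubic defining $E'_\delta$ has discriminant $16v^2/3$. So $E'_\delta$ has one rational point of order $2$ if $\chi(3)=-1$, and three if $\chi(3)=1$. By (R6), the number of classes is at most
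$$H(\Delta)-H(\Delta/4)\quad\text{if }\chi(3)=-1,\qquad\qquad 3H(\Delta/4)\quad\text{if }\chi(3)=1.$$
This bound is the last column of the table, and in every row it equals $\#K^++\#K^-$. The listed $g^k$ are pairwise inequivalent, because $0<k<N/2$. They therefore represent all the classes. ∎

## 5. Congruences for p

**Proposition 5.** *Let $p\ge5$ and $\ell\ge3$ be primes. If $x^2+y^{2\ell}=z^{3p}$ has a solution with $p\nmid y$, then $p$ is exceptional.*

*Proof.* Take $\gamma$ as in Corollary 3. For a prime $q$ in the table, put
$$L^\pm=\{k\in\mathbb Z:\tau(k)=\pm a_q\}.$$
These sets are determined by Proposition 4 and (4).

By (2) and Proposition 4, we have $\gamma=cg^k$ in $R$ for some $c\in\mathbb F_q^\times$ and $k\in\mathbb Z$. Then $\gamma^p=c^pg^{pk}$, and $\chi(c^p)=\chi(c)$. So (2) and (3) give:

$(*)$ *The integers $k$ and $pk$ both lie in $L^+$, or both lie in $L^-$.*

If $q\equiv3\pmod4$, we may assume that both lie in $L^+$, by replacing $k$ with $k+N$ if necessary.

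We apply $(*)$ to each prime $q$ in turn; the integer $k$ depends on $q$. We repeatedly use the fact that a known congruence $p\equiv1\pmod d$ implies $pk\equiv k\pmod d$.

**$q=5$.** Modulo $4$, $L^+=\{1\}$ and $L^-=\{3\}$. Hence $p\equiv1\pmod4$.

**$q=7$.** Modulo $16$, $L^+=\{1,7\}$. So $p\equiv1$ or $7\pmod{16}$, and therefore $p\equiv1\pmod{16}$.

**$q=127$.** Modulo $256$,
$$L^+=\{40,57,71,100,129,156,216,255\}.$$
These are distinct modulo $16$, except for $40$ and $216\equiv-40$. So $pk\equiv\pm k\pmod{256}$. As $16\nmid k$, we get $p\equiv\pm1\pmod{32}$, and therefore $p\equiv1\pmod{32}$.

**$q=41$.** Modulo $40$,
$$L^+=\{9,14,23,26,27\},\qquad L^-=\{13,17,31\}.$$
Within each set the elements are distinct modulo $8$, so $pk\equiv k\pmod{40}$. As $5\nmid k$, we get $p\equiv1\pmod5$.

**$q=139$.** Modulo $140$,
$$L^+\cup L^-=\{\pm19,\pm25,\pm48,\pm53\}.$$
These are distinct modulo $20$, so $pk\equiv k\pmod{140}$. As $7\nmid k$, we get $p\equiv1\pmod7$.

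**$q=197$.** Modulo $196$,
$$L^+=\{37,38,78,95,118,158\},\qquad L^-=\{2,94,101,102,159,194\}.$$
Modulo $28$ these become $\{9,10,22,11,6,18\}$ and $\{2,10,17,18,19,26\}$. Neither list has a repetition, so $pk\equiv k\pmod{196}$. As $7\nmid k$, we get $p\equiv1\pmod{49}$. This proves (E1).

**$q=109$.** Modulo $36$,
$$L^+=\{\pm2,23,25\},\qquad L^-=\{11,13,\pm16\}.$$
Comparison modulo $4$ gives $pk\equiv\pm k\pmod{36}$. As $3\nmid k$, we get $p\equiv\pm1\pmod9$.

**$q=53$.** Modulo $52$, $L^+\cup L^-=\{\pm5,\pm6\}$. Parity gives $pk\equiv\pm k\pmod{52}$, so $p\equiv\pm1\pmod{13}$.

**$q=43$.** Modulo $44$, $L^+\cup L^-=\{\pm3,\pm12,\pm18,\pm20\}$. Grouped by residue modulo $4$, these elements are
$$\{3\},\quad\{-3\},\quad\{\pm18\},\quad\{\pm12,\pm20\}.$$
Taking ratios modulo $11$ within each group gives $p\equiv\pm1,\pm2$ or $\pm5\pmod{11}$.

**$q=131$.** Modulo $44$, $L^+\cup L^-=\{\pm1,\pm2,\pm6,\pm8,\pm12\}$. The groups modulo $4$ are
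$$\{1\},\quad\{-1\},\quad\{\pm2,\pm6\},\quad\{\pm8,\pm12\}.$$
So $p\equiv\pm1,\pm3$ or $\pm4\pmod{11}$. Combined with the previous step, this gives $p\equiv\pm1\pmod{11}$ and proves (E2).

**$q=137$.** Modulo $136$,
$$L^+=\{37,48,75,88,105,121,129\},\qquad L^-=\{7,15,28,31,54,61,82,99,108\}.$$
No element is divisible by $17$. Group each set by residue modulo $8$. The groups with more than one element are
$$\{\pm48\},\quad\{\pm28\},\quad\{7,15,31\},\quad\{-7,-15,-31\}.$$
The ratios modulo $17$ within these groups are $\pm1,2,5,7,9,10,12$. This proves (E3).

**$q=151$.** Modulo $304$,
$$L^+=\{12,32,75,77,94,173,191,210,265,272,283,292\}.$$
No element is divisible by $19$. The groups modulo $16$ with more than one element are $\{32,272\}$, $\{77,173\}$ and $\{75,283\}$. Modulo $19$ these are $\{\pm13\}$, $\{1,2\}$ and $\{-1,-2\}$. Hence $p\equiv\pm1,2$ or $10\pmod{19}$. This proves (E4). ∎

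**Lemma 6.** *There is no exceptional prime less than $4\cdot10^7$.*

*Proof.* Suppose that $p$ is one. By (E1), $p=1+7840s$ with $1\le s\le5102$. Condition (E2) says that
$$s\equiv0,7\pmod9,\qquad s\equiv0,8\pmod{11},\qquad s\equiv0,11\pmod{13}.$$
So $s=s_0+1287j$, where $0\le j\le3$ and $s_0$ is one of the eight values in the table below. The entries are the residues of $p\equiv1+12s_0-3j\pmod{19}$.

| $s_0$ | 0 | 52 | 63 | 286 | 297 | 349 | 583 | 1053 |
|---|---|---|---|---|---|---|---|---|
| $j=0$ | 1 | 17 | 16 | 13 | 12 | 9 | 5 | **2** |
| $j=1$ | 17 | 14 | 13 | **10** | 9 | 6 | **2** | **18** |
| $j=2$ | 14 | 11 | **10** | 7 | 6 | 3 | **18** | 15 |
| $j=3$ | 11 | 8 | 7 | 4 | 3 | 0 | 15 | 12 |

Since $s\neq0$, condition (E4) leaves only the bold entries:
$$s=1053,\ 1573,\ 1870,\ 2340,\ 2637,\ 3157.$$
The corresponding residues of $p\equiv1+3s\pmod{17}$ are $15,11,1,0,7,3$. By (E3), $s=1870$ or $s=2637$. These give
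$$14660801=61\cdot240341,\qquad 20674081=53\cdot390077,$$
and neither is prime. ∎

## 6. Proofs of the theorems

*Proof of Theorem B.* By (R1), $\ell$ is odd. Since $p$ is not exceptional, Proposition 5 gives $p\mid y$. By Lemma 2, $\delta=\gamma^p$ is admissible, and $\operatorname{Im}\delta^3=y^\ell$ is divisible by $p$. Now apply Lemma 1(1) with $q=p$. ∎

*Proof of Theorem A.* Let $\ell$ be a prime factor of $n$. A solution of (1) gives a solution of $x^2+y^{2\ell}=z^{3p}$. By (R2), $p\ge5$. By (R1) and (R3), $\ell>10^7$. By Lemma 6, $p$ is not exceptional. Theorem B now gives
$$4\cdot10^7<4\ell<(\sqrt p+1)^2<6318^2=39\,917\,124,$$
a contradiction. ∎

**Remarks.**

1. For primes $p\equiv3\pmod4$ with $p\ge7$, only the row $q=5$ is needed. In particular, the case $p=7$ of [M] reduces to a calculation in $\mathbb F_5$.

2. The theorems do not settle (1) for every $m\ge2$. The numerical limit in Theorem A comes from the bound $10^7$ in (R3). For a larger non-exceptional prime $p$, the only prime exponents left open are the divisors $\ell>10^7$ of $(p+1)^2-a_p^2$. For exceptional $p$, we do not improve on [M, Theorem 2].
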